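\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Multidimensional Contests with Asymmetric Players:\\
A Short Proof of Equilibrium and Optimal Prize Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fan, Kuang, and Lu (2026) show that a two-player contest with $n$ simultaneous Tullock battles has a unique equilibrium, which is pure, if discriminatory power is at most $1/\lceil n/2\rceil$ under identity-independent prizes, or at most $1/n$ under identity-dependent prizes. These bounds are sharp, and within them effort is maximized by a tie margin and by a headstart, respectively. We give a short, self-contained proof. It rests on one formula, which expresses the marginal prize in terms of the odds of winning each battle. At unequal odds, the formula exhibits a profitable deviation. At equal odds, it splits into products of monotone factors. The proof needs no restricted game, no iterated averaging, no elasticity estimate, and no distinction between odd and even $n$.
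\end{abstract}

\section{Introduction}

When two rivals meet on many fronts and are paid according to how many they win, the value of one victory depends on all the other outcomes. A contestant's payoff need not be concave in her vector of efforts, so first-order conditions yield only a candidate for equilibrium. An organizer who wants to compare prize rules needs to know that, under every rule, this candidate is an equilibrium and is the only one.

\citet*[hereafter FKL]{FKL} find the exact range of discriminatory power in which this is guaranteed, and they characterize the effort-maximizing rules in that range. Once equilibrium is known, the design problem is a linear program over a simplex. The difficulty lies in the equilibrium theorem.

FKL prove that theorem in three stages. First, they reduce the contest to a restricted game in which each player spreads effort evenly. The reduction averages two efforts at a time, passes to a limit, tracks strictness when some efforts are zero, and covers mixed strategies and an inactive opponent. Second, they solve the restricted game through an elasticity bound, proved in three cases that depend on the winning probability and the parity of $n$. Third, they repeat the analysis for identity-dependent rules.

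We study a single optimization problem, the best response to a fixed, positive, uniform effort, and we take the \emph{odds} of winning each battle as the choice variables. The marginal prize in a battle is then a symmetric polynomial in the other odds, with nonnegative coefficients, over a simple denominator. One sees from this formula that a battle with lower odds has a higher marginal prize, so every best response is uniform (Lemma~\ref{lem:uniform}). At equal odds, a one-line factorization shows that the ratio of marginal prize to marginal cost is decreasing (Lemma~\ref{lem:decreasing}). Hence the candidate is a strict equilibrium, and a standard chain of four inequalities excludes every other equilibrium. The two classes of rules differ only inside the proof of Lemma~\ref{lem:decreasing}.

We then prove sharpness and the two design theorems, along the same lines as FKL. We also derive their result on the cost of neutrality from a max--min formula. Together, these statements cover Theorems~1--3 and Propositions~3--5 and~7 of FKL at full strength. No result from the literature is used in the proofs.

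\medskip
\noindent\textbf{Related literature.}
The model and the theorems are due to FKL, who build on the symmetric majority contest of \citet{KP}. We also take from FKL the candidate, the idea of pairing reflected victory counts, and the aim of showing that the payoff is single-peaked along uniform efforts. Our contribution is the pair of arguments in Lemmas~\ref{lem:uniform} and~\ref{lem:decreasing}, which replace their reduction and their elasticity bound. \citet{KL} extend existence and uniformity to all $r\leq1$ under identity independence, allowing mixed strategies. They obtain uniformity by pairwise equalization and refer to FKL for the sharp bound.

Two of our ingredients have a longer history. Comparing partial derivatives of a symmetric function is the usual test for Schur-concavity \citep{MOA}, and majorization comparisons for the number of successes in independent trials appear in \citet{PP} and \citet{XB}. Our uniqueness step uses the fact that the contest is strategically zero-sum in the sense of \citet{MV}, as do \citet{KP}, \citet{Ewerhart}, and FKL. \citet[Proposition~4.1]{SW} show more generally that a strict equilibrium of such a contest is its only coarse correlated equilibrium.

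\section{Model}

Risk-neutral players $A$ and $B$ simultaneously choose effort vectors $\bm x_i=(x_{i(j)})_{j\in\N}\in\mathbb R_+^n$, where $\N=\{1,\ldots,n\}$ is the set of battles. Each unit of effort costs player $i$ the amount $c_i$, with $0<c_A\leq c_B$. Given the efforts, battles are independent, and $i$ wins battle $j$ with probability
\[
p_{i(j)}=\frac{x_{i(j)}^r}{x_{A(j)}^r+x_{B(j)}^r},
\]
or with probability $1/2$ if both efforts are zero. The exponent $r>0$ is the \emph{discriminatory power}. An effort vector is \textbf{uniform} if all its coordinates are equal.

\paragraph{Prize allocation rules.}
A rule pays player $i$ the amount $v^i(k)$ for $k$ victories. It is \textbf{feasible} if $v^A$ and $v^B$ are nonnegative and nondecreasing and $v^A(k)+v^B(n-k)=1$ for all $k$. It is \textbf{identity-independent}, or neutral, if also $v^A=v^B$. The \textbf{identity-dependent} class consists of all feasible rules. Put $m=n-1$ and $\Delta v^i(k)=v^i(k+1)-v^i(k)\geq0$ for $0\leq k\leq m$. Feasibility gives
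\begin{equation}\label{eq:balance}
\Delta v^B(k)=\Delta v^A(m-k),\qquad \sum_{k=0}^m\Delta v^A(k)\leq1.
\end{equation}

\paragraph{Payoffs.}
The payoff $\pi_i$ is player $i$'s expected prize minus $c_i\sum_jx_{i(j)}$. Equilibrium means Nash equilibrium, and players may use arbitrary probability distributions on $\mathbb R_+^n$.

\section{Pure-strategy equilibrium}

Define
\[
\bar p_A=\frac{c_B^r}{c_A^r+c_B^r},\qquad \bar p_B=1-\bar p_A,\qquad
\V_i(p)=\sum_{k=0}^m\binom mk p^k(1-p)^{m-k}\Delta v^i(k).
\]
Thus $\V_i(p)$ is the expected gain from winning rather than losing one battle when each of the others is won with probability $p$. By \eqref{eq:balance}, $\V_A(\bar p_A)=\V_B(\bar p_B)$; call this number $\V$. The \textbf{candidate} is the profile $(\bm x_A^*,\bm x_B^*)$ in which player $i$ exerts, in every battle,
\begin{equation}\label{eq:candidate}
x_i^*=\frac{r\bar p_A\bar p_B\V}{c_i}.
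\end{equation}

\begin{theorem}[Existence and uniqueness]\label{thm:eq}
Take a feasible rule and any costs. Suppose that $r\leq1/n$, or that the rule is identity-independent and $r\leq1/\lceil n/2\rceil$. Then the candidate is an equilibrium, and there is no other, pure or mixed.
\end{theorem}

Under a constant rule, $\V=0$ and zero effort is strictly dominant, so the theorem holds. For the rest of this section the rule is nonconstant. Then $\V>0$, and the candidate efforts are positive.

\subsection{Uniform best responses}

Fix a player $i$, write $v=v^i$ and $c=c_i$, and let her opponent exert $z>0$ in every battle. Put $s=1/r$. Choosing $x_{i(j)}\geq0$ is the same as choosing the odds $y_j=(x_{i(j)}/z)^r\geq0$, which win battle $j$ with probability $y_j/(1+y_j)$. Her payoff is
\[
U(\bm y)=W(\bm y)-cz\sum_{j\in\N}y_j^s,
\]
where $W$ is the expected prize.

The function $W$ is affine in the probability $y_j/(1+y_j)$, whose derivative is $(1+y_j)^{-2}$. The slope is the expectation of $\Delta v(|S|)$, where $S$ is the set of other battles she wins. A given set $S$ has probability $\prod_{l\in S}y_l/\prod_{l\neq j}(1+y_l)$. Therefore
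\begin{equation}\label{eq:marginal}
\frac{\partial W}{\partial y_j}=\frac{P(\bm y_{-j})}{(1+y_j)\prod_{l\in\N}(1+y_l)},
\qquad
P(\bm y_{-j})=\sum_{S\subseteq\N\setminus\{j\}}\Delta v(|S|)\prod_{l\in S}y_l .
\end{equation}
The polynomial $P$ is symmetric, has nonnegative coefficients, and is the same for every $j$.

\begin{lemma}[Uniformity]\label{lem:uniform}
If $r\leq1$, then $U$ has a maximizer on $\mathbb R_+^n$, and every maximizer is uniform.
\end{lemma}

\begin{proof}
Since $s\geq1$, $U$ is continuously differentiable on $\mathbb R_+^n$, boundary included. It tends to $-\infty$ at infinity, so it has a maximizer. Suppose a maximizer has $y_j>y_l$. As $y_j>0$, the marginal prize in battle $j$ equals the marginal cost $czs\,y_j^{s-1}$, which is positive. Passing from $j$ to $l$ in \eqref{eq:marginal} replaces the argument $y_l$ of $P$ by the larger $y_j$, and it strictly lowers the denominator. So battle $l$ has a strictly higher marginal prize than battle $j$. It also has a weakly lower marginal cost. Raising $y_l$ therefore raises $U$, a contradiction.
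\end{proof}

\subsection{Existence and uniqueness}

Now set every $y_j$ equal to $t>0$, and write $p=t/(1+t)$ and $q=1/(1+t)$. Formula \eqref{eq:marginal} becomes $\partial W/\partial y_j=pq\V_i(p)/t$. Hence
\begin{equation}\label{eq:diagonal}
\frac{d}{dt}U(t,\ldots,t)=nt^{s-1}\big[\phi(t)-czs\big],
\qquad
\phi(t)=t^{-s}pq\V_i(p)=\sum_{a=1}^nw_a\,t^{-s}p^aq^{n+1-a},
\end{equation}
where the weights $w_a=\binom m{a-1}\Delta v(a-1)$ are nonnegative and not all zero.

\begin{lemma}[Monotonicity]\label{lem:decreasing}
Under either hypothesis of Theorem~\ref{thm:eq}, $\phi$ is strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
If $s\geq n$, each term $t^{-s}p^aq^{n+1-a}=t^{a-s}q^{n+1}$ is strictly decreasing.

If the rule is identity-independent, then $w_a=w_{n+1-a}$ by \eqref{eq:balance}. So $\phi$ is a nonnegative combination of the functions
\begin{equation}\label{eq:factor}
t^{-s}(p^aq^b+p^bq^a)
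\;=\;t^{a-s}\,q^{2a}\,(p^d+q^d)
\;=\;(pq)^{(n+1)/2}\,\big(t^{d/2-s}+t^{-d/2-s}\big),
\end{equation}
where $1\leq a\leq b$, $a+b=n+1$, and $d=b-a$. Both equalities follow from $p=tq$. The hypothesis $s\geq\lceil n/2\rceil$ gives $s\geq a$ and $s\geq d/2$.

For $t\leq1$, use the middle expression. The factor $t^{a-s}$ is nonincreasing and $q^{2a}$ is strictly decreasing. The factor $p^d+q^d$ is nonincreasing, being convex in $p$ and symmetric about $p=1/2$. For $t\geq1$, use the last expression, in which $pq$ is strictly decreasing and both exponents of $t$ are nonpositive. All factors are positive, so \eqref{eq:factor} is strictly decreasing on $(0,1]$ and on $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
\emph{Existence.} Let $z$ be the opponent's candidate effort. Player $i$'s candidate effort has odds $t^*=(x_i^*/z)^r$, at which $p=\bar p_i$. By \eqref{eq:candidate},
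\[
\phi(t^*)=\frac z{x_i^*}\,\bar p_A\bar p_B\V=czs.
\]
By \eqref{eq:diagonal} and Lemma~\ref{lem:decreasing}, $U(t,\ldots,t)$ is strictly increasing on $[0,t^*]$ and strictly decreasing on $[t^*,\infty)$. By Lemma~\ref{lem:uniform}, $\bm x_i^*$ is therefore the \emph{only} best response in $\mathbb R_+^n$ to the opponent's candidate. This holds for both players.

\emph{Uniqueness.} Let $(\mu_A,\mu_B)$ be any equilibrium. Expected costs are finite, because zero effort secures a nonnegative payoff. Since the prizes sum to one,
\[
\Phi:=\pi_A+c_B\sum_jx_{B(j)}=1-\pi_B-c_A\sum_jx_{A(j)}.
\]
So $A$'s best responses maximize the expectation of $\Phi$, and $B$'s minimize it. Using both equilibria,
\[
\Phi(\mu_A,\mu_B)\geq\Phi(\bm x_A^*,\mu_B)\geq\Phi(\bm x_A^*,\bm x_B^*)\geq\Phi(\mu_A,\bm x_B^*)\geq\Phi(\mu_A,\mu_B).
\]
All four inequalities are thus equalities. As best responses to the candidate are unique, the middle two force $\mu_B$ and $\mu_A$ to be the point masses at $\bm x_B^*$ and $\bm x_A^*$.
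\end{proof}

\subsection{Sharpness}

The next argument is that of FKL, stated once for both classes of rules.

\begin{proposition}[Sharpness]\label{prop:sharp}
Take a nonconstant feasible rule with $v^B(0)=0$, and let $L$ be the least number of victories for which $B$ receives a positive prize. If $r>1/L$, there is no pure equilibrium when $c_B/c_A$ is large enough.
\end{proposition}

Majority rule, with the prize split at a tie, is identity-independent and has $L=\lceil n/2\rceil$. The rule that pays $B$ only for winning every battle has $L=n$. So neither bound in Theorem~\ref{thm:eq} can be raised.

\begin{proof}
Consider a pure equilibrium. No battle has exactly one positive effort, since that effort could be halved without changing the outcome. All winning probabilities therefore lie in $(0,1)$. It follows that the expected gain $D_j$ from winning rather than losing battle $j$ is positive, and by \eqref{eq:balance} it is the same for both players. If both efforts in battle $j$ were zero, an arbitrarily small effort would gain $D_j/2$. So all efforts are positive, and the first-order conditions read
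\[
c_Ax_{A(j)}=r\,p_{A(j)}p_{B(j)}D_j=c_Bx_{B(j)}.
\]
These give $p_{i(j)}=\bar p_i$ for every $j$, and then $D_j=\V$. The equilibrium must be the candidate.

As $c_B/c_A\to\infty$, we have $p=\bar p_B\to0$. At the candidate, $B$'s expected prize is asymptotic to $\binom nLv^B(L)p^L$. Her cost is
\[
nrp(1-p)\V_B(p)\sim nr\binom{n-1}{L-1}v^B(L)p^L=rL\binom nLv^B(L)p^L.
\]
Since $rL>1$, her payoff is eventually negative, and she prefers zero effort.
\end{proof}

\section{Optimal prize design}

The organizer maximizes expected total effort within a class of rules. Under the bound of Theorem~\ref{thm:eq} for that class, total effort equals $nr\bar p_A\bar p_B(c_A^{-1}+c_B^{-1})\V$, and only $\V$ depends on the rule. The objective is thus
\[
\V=\sum_{k=0}^m\Delta v^A(k)\,\theta_k,\qquad \theta_k=\binom mk\bar p_A^{\,k}\bar p_B^{\,m-k}.
\]
Let $H_k$ be the schedule that pays one for more than $k$ victories and zero otherwise. For any positive numbers $u_0,\ldots,u_m$, \eqref{eq:balance} gives
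\begin{equation}\label{eq:lp}
\sum_{k=0}^m\Delta v^A(k)\,u_k\leq\max_ku_k.
\end{equation}
Equality requires that the increments sum to one and vanish outside the maximizers of $u_k$. In that case $v^A(0)=0$, so $v^A$ is the convex combination $\sum_k\Delta v^A(k)H_k$.

\subsection{Identity-independent prize design}

The \textbf{majority rule with a tie margin} and threshold $T>n/2$ gives the whole prize to a player with at least $T$ victories and splits it equally if there is no such player. For $T=k+1$, its schedule is $\tau_k=(H_k+H_{m-k})/2$. Put $\bar\theta_k=(\theta_k+\theta_{m-k})/2$.

\begin{theorem}\label{thm:tie}
Let $r\leq1/\lceil n/2\rceil$. An identity-independent rule is optimal if and only if it is a convex combination of tie-margin rules with thresholds $k+1$, where $k$ maximizes $\bar\theta_k$ over $\{\lfloor n/2\rfloor,\ldots,m\}$.
\end{theorem}

\begin{proof}
For an identity-independent rule $v$ we have $\Delta v(k)=\Delta v(m-k)$. Hence $\V=\sum_k\Delta v(k)\bar\theta_k\leq\max_k\bar\theta_k$ by \eqref{eq:lp}. The rule $\tau_k$ has $\V=\bar\theta_k$, so the stated combinations attain this bound. Conversely, a rule that attains it has the form $v=\sum_k\Delta v(k)H_k=\sum_k\Delta v(k)\tau_k$, with weights that sum to one and are supported on the maximizers of $\bar\theta_k$. Since $\tau_k=\tau_{m-k}$ and $\bar\theta_k=\bar\theta_{m-k}$, the indices $k\geq\lfloor n/2\rfloor$ suffice.
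\end{proof}

\subsection{Identity-dependent prize design}

The \textbf{majority rule with a headstart} and threshold $\hat T$ gives the whole prize to $A$ if she has at least $\hat T$ victories, and to $B$ otherwise. This amounts to crediting $B$ with $2\hat T-n-1$ victories. For $\hat T=k+1$, it is the rule with $v^A=H_k$.

\begin{theorem}\label{thm:head}
Let $r\leq1/n$. A rule is optimal in the identity-dependent class if and only if it is a convex combination of headstart rules with thresholds $k+1$, where $k$ maximizes $\theta_k$.
\end{theorem}

\begin{proof}
The rule with $v^A=H_k$ has $\V=\theta_k$, and $v^A$ determines $v^B$. Apply \eqref{eq:lp} and its equality condition with $u_k=\theta_k$.
\end{proof}

Since $\theta_k/\theta_{k-1}=(n-k)\bar p_A/(k\bar p_B)$,
\begin{equation}\label{eq:mode}
k\text{ maximizes }\theta_k\quad\Longleftrightarrow\quad k\leq n\bar p_A\leq k+1.
\end{equation}
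The threshold $\lfloor n\bar p_A\rfloor+1$ is therefore optimal, and it gives the weaker player a nonnegative headstart.

\subsection{The cost of neutrality}

For $r\leq1/n$, the best neutral rule achieves the fraction $\rho=\max_k\bar\theta_k/\max_k\theta_k$ of the best identity-dependent effort. We regard $\rho$ as a function of $p=\bar p_A$, which increases with $c_B/c_A$.

\begin{proposition}[Cost of neutrality]\label{prop:cost}
Let $n\geq2$. The function $\rho$ is nonincreasing on $[1/2,1)$ and tends to $1/2$ as $p\uparrow1$. It equals one if and only if $p=1/2$, or $n$ is odd and $p\leq(n+1)/(2n)$.
\end{proposition}

The reason for monotonicity is that $\rho$ can be built from nonincreasing functions by taking maxima and minima. The proof is in Appendix~\ref{app:cost}.

\section{Concluding remarks}

The factorization \eqref{eq:factor} shows where the bound $1/\lceil n/2\rceil$ comes from. Neutrality pairs a prize jump at $b$ victories with an equal jump at $a=n+1-b$, and the pair needs only $1/r\geq\max\{a,(b-a)/2\}$. The most demanding pair is the central one, for which $a=\lceil n/2\rceil$.

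The same proof therefore gives better bounds for particular rules. The tie-margin rule with threshold $T$ involves a single pair, so the candidate is its unique equilibrium for all costs whenever
\[
1/r\geq\max\{n+1-T,\;T-(n+1)/2\}.
\]
By Proposition~\ref{prop:sharp}, this condition is sharp when $T\leq3(n+1)/4$. With seven battles and $T=6$, for example, it allows $r\leq1/2$, whereas the universal bound is $1/4$.

\appendix

\section{Proof of Proposition~\ref{prop:cost}}\label{app:cost}

Let $t=p/(1-p)\geq1$, and define
\[
R(k,j)=\frac{\bar\theta_k}{\theta_j}=\frac{\binom mk}{2\binom mj}\big(t^{k-j}+t^{m-k-j}\big).
\]
If $m/2\leq k\leq j$, both exponents are nonpositive, so $R(k,j)$ is nonincreasing in $p$. Monotonicity of $\rho$ thus follows from the identity
\begin{equation}\label{eq:maxmin}
\rho=\max_{m/2\leq k\leq m}\ \min_{k\leq j\leq m}R(k,j).
\end{equation}
To verify it, let $k^*=\lfloor np\rfloor\geq m/2$, which maximizes $\theta_k$ by \eqref{eq:mode}. Then $\rho=\max_{k\geq m/2}R(k,k^*)$. For $k\leq k^*$, the inner minimum in \eqref{eq:maxmin} is $R(k,k^*)$. For $k>k^*$, both the inner minimum and $R(k,k^*)$ are at most
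\[
R(k,k)=\tfrac12(1+t^{m-2k})\leq R(k^*,k^*),
\]
so these indices affect neither maximum. This proves \eqref{eq:maxmin}.

As $p\uparrow1$, $\theta_m\to1$ and every other $\theta_k\to0$, so $\rho\to1/2$. Finally, $\rho=1$ if and only if, for some $k$, both $k$ and $m-k$ maximize $\theta$. This holds at $p=1/2$ by symmetry. For $p>1/2$, the ratio $\theta_k/\theta_{m-k}=t^{2k-m}$ forces $k=m/2$, so $n$ must be odd. By \eqref{eq:mode}, $m/2$ is then a maximizer exactly when $p\leq(n+1)/(2n)$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem[Ewerhart(2017)]{Ewerhart}
Ewerhart, C. (2017). Revenue ranking of optimally biased contests: The case of two players. \emph{Economics Letters} 157, 167--170.

\bibitem[Fan et~al.(2026)Fan, Kuang, and Lu]{FKL}
Fan, S., Z. Kuang, and J. Lu (2026). Generalized multidimensional contests with asymmetric players: Equilibrium and optimal prize design. arXiv:2602.21564, version dated October 2026.

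\bibitem[Klumpp and Polborn(2006)]{KP}
Klumpp, T. and M.~K. Polborn (2006). Primaries and the New Hampshire effect. \emph{Journal of Public Economics} 90, 1073--1114.

\bibitem[Kuang and Lu(2026)]{KL}
Kuang, Z. and J. Lu (2026). Equilibrium architecture in multi-battle contests with count-dependent prizes. arXiv:2609.02031.

\bibitem[Marshall et~al.(2011)Marshall, Olkin, and Arnold]{MOA}
Marshall, A.~W., I. Olkin, and B.~C. Arnold (2011). \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer.

\bibitem[Moulin and Vial(1978)]{MV}
Moulin, H. and J.-P. Vial (1978). Strategically zero-sum games: The class of games whose completely mixed equilibria cannot be improved upon. \emph{International Journal of Game Theory} 7, 201--221.

\bibitem[Pledger and Proschan(1971)]{PP}
Pledger, G. and F. Proschan (1971). Comparisons of order statistics and of spacings from heterogeneous distributions. In J.~S. Rustagi (ed.), \emph{Optimizing Methods in Statistics}, 89--113. Academic Press.

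\bibitem[Sandomirskiy and Wincelberg(2026)]{SW}
Sandomirskiy, F. and B. Wincelberg (2026). Delegation in strategic environments and equilibrium uniqueness. arXiv:2602.21470.

\bibitem[Xu and Balakrishnan(2011)]{XB}
Xu, M. and N. Balakrishnan (2011). On the convolution of heterogeneous Bernoulli random variables. \emph{Journal of Applied Probability} 48, 877--884.

\end{thebibliography}

\end{document}
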